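\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assumLG}{Assumptions on $L$ and $\Gamma$}
\newtheorem*{assumC}{Carr\'e du champ identity}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dt}{\,\frac{dt}{t}}

\title{Sobolev algebras through the maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot and Frey proved an algebra property for the Bessel-type Sobolev spaces of an operator with Gaussian bounds, a gradient bound in $L^{p_0}$ and a carr\'e du champ identity. We give a short proof whose only tools from harmonic analysis are the Hardy--Littlewood maximal theorem and the Marcinkiewicz interpolation theorem. One argument covers all $p\in(1,\infty)$, and it gives the larger range $0<\alpha<\min(2,p_0/p)$.
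\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}\label{sec:setting}

We work in the framework of \cite{BF}. The metric space $(M,d)$ is locally compact and separable, and $\mu$ is a Borel measure on it, finite on compact sets and positive on non-empty open sets. We write $|B|=\mu(B)$, $V(x,r)=|B(x,r)|$ and $L^p=L^p(M,\mu)$. The measure is doubling, so that for some $\nu>0$
\begin{equation}\tag{$V\!D$}\label{VD}
V(x,r)\lesssim (r/s)^\nu\, V(x,s),\qquad x\in M,\ r\ge s>0.
\end{equation}
Constants hidden in $\lesssim$ depend only on the constants in the assumptions and on the exponents.

\begin{assumLG}\leavevmode
\begin{itemize}
\item The operator $L$ on $L^2$ is injective and $\omega$-accretive for some $\omega<\pi/2$, with dense domain $\D$. Its semigroup $H_t:=e^{-tL}$ has a kernel $p_t$ with
\begin{equation}\tag{$U\!E$}\label{UE}
|p_t(x,y)|\lesssim \frac{1}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{C_0t}\Big).
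\end{equation}
\item The map $\Gamma$ is bilinear on $\F\times\F$, where $\D\subset\F\subset L^2$. With $\Gamma f:=|\Gamma(f,f)|^{1/2}$, it satisfies
\begin{gather}
|\Gamma(f,g)|\le \Gamma f\cdot\Gamma g,\qquad f,g\in\F,\label{CS}\\
\|\Gamma f\|_2\lesssim\|L^{1/2}f\|_2,\qquad f\in\D.\tag{$R_2$}\label{R2}
\end{gather}
\item For $t>0$ and balls $B,B'$ of radius $\sqrt t$,
\begin{equation}\tag{$DG$}\label{DG}
\|\sqrt t\,\Gamma H_t\|_{L^2(B')\to L^2(B)}\lesssim e^{-c\,d(B,B')^2/t}.
\end{equation}
\end{itemize}
\end{assumLG}

By bilinearity and \eqref{CS}, $\Gamma(f+g)\le\Gamma f+\Gamma g$. The last assumption is needed only in the weak form pointed out in \cite{BF}.

\begin{assumC}
For $t>0$ and $f,g\in\D\cap L^\infty$,
\begin{equation}\label{carre}
\big|LH_t(fg)-H_t(g\,Lf+f\,Lg)\big|\lesssim\big|H_t\Gamma(f,g)\big|.
\end{equation}
\end{assumC}

The identity proper says that the difference on the left equals $-2H_t\Gamma(f,g)$. (The bounded operator $LH_t$ is written $e^{-tL}L$ in \cite{BF}.) All these assumptions are in force from now on.

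\subsection{The algebra property}

In $\R^n$, algebra properties of Bessel potential spaces are due to Strichartz \cite{St} and to Kato and Ponce \cite{KP}. They were carried over to Lie groups, manifolds and Dirichlet spaces in \cite{CRT,BBR,BCF}.

Let $1<p<\infty$ and $0<\alpha<2$. For $f\in L^2$ and $F\in L^p$, we write $L^{\alpha/2}f=F$ if $L^{\alpha/2}H_tf=H_tF$ for all $t>0$. This determines $F$, and it agrees with the usual meaning on the $L^2$-domain of $L^{\alpha/2}$. Put $\|f\|_{p,\alpha}:=\|L^{\alpha/2}f\|_p$ and
\[
E=E^p_\alpha:=\{f\in L^2\cap L^\infty:\ L^{\alpha/2}f\in L^p\},
\]
with the norm $\|f\|_{p,\alpha}+\|f\|_\infty$. Let $\overline E$ be its completion, viewed as a space of bounded functions.\footnote{This is legitimate. The Gaussian bounds pass to $tLH_t$ by analyticity \cite[Section 1.1]{BF}, so $L^{\alpha/2}H_t$ is bounded for the sup norm by \eqref{frac1} below. Hence, if $f_n\to0$ uniformly and $L^{\alpha/2}f_n\to F$ in $L^p$, then $H_tF=0$ for all $t$, and $F=0$.} Let $\mathfrak C:=\mathcal C_0(M)\cap\F$, where $\mathcal C_0(M)$ consists of the continuous functions vanishing at infinity. The space $\dot L^p_\alpha\cap L^\infty$ of \cite{BF} is the closure of $E\cap\mathfrak C$ in $\overline E$.

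\begin{definition}[\cite{BCF,BF}]\label{def:A}
Property $A(p,\alpha)$ means that $\dot L^p_\alpha\cap L^\infty$ is closed under pointwise products and that its elements satisfy
\begin{equation}\label{leibniz}
\|fg\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{p,\alpha}.
\end{equation}
\end{definition}

\begin{rem}
This definition tacitly takes $\mathfrak C$ to be closed under products, as it is when $\F$ is $W^{1,2}$ or the domain of a Dirichlet form. We adopt this convention. It serves only to place $fg$ in $\F$, and none of our statements about $E$ and $\overline E$ depends on it.

Some such convention is unavoidable. Take the Dirichlet Laplacian of $\R\setminus\{0,1\}$ on $M=\R$, with $\Gamma(f,g)=f'g'$ and $\F=\D+\R h$, where $h\in C_c^\infty(\R)$, $h(0)=1$ and $h(1)=2$. For $\alpha<1/2$ the space $\dot L^2_\alpha\cap L^\infty$ contains $h$. It does not contain $h^2$, because all its elements satisfy $f(1)=2f(0)$.
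\end{rem}

\subsection{Main result}

The gradient bound in $L^p$ is the condition
\begin{equation}\tag{$G_p$}
\sup_{t>0}\|\sqrt t\,\Gamma H_t\|_{p\to p}<\infty.
\end{equation}
By \eqref{R2} and analyticity on $L^2$, $(G_2)$ always holds.

\begin{theorem}\label{thm:main}
In the setting of Subsection \ref{sec:setting}, suppose that $(G_{p_0})$ holds for some $p_0\in[2,\infty)$. Let
\[
1<p<\infty,\qquad 0<\alpha<\min(2,\,p_0/p).
\]
Then $E$ and $\overline E$ are algebras on which \eqref{leibniz} holds, and $A(p,\alpha)$ holds.
\end{theorem}

This contains the main theorem of \cite{BF}, which asserts $A(p,\alpha)$ for $1<p<p_0$, $0<\alpha<1$ and for $p>p_0$, $0<\alpha<p_0/p$. For $\alpha<1$ one may also take $p=2$. So the result is unchanged in that range if functions are required to lie in the $L^2$-domain of $L^{\alpha/2}$.

\begin{proof}
Proposition \ref{prop:final} below shows that $E$ is an algebra satisfying \eqref{leibniz}. Multiplication is thus a bounded bilinear map on $E$, and it extends to $\overline E$ together with \eqref{leibniz}. The extension is the pointwise product, since convergence in $E$ implies uniform convergence. Finally, the closure of the subalgebra $E\cap\mathfrak C$ is a subalgebra of $\overline E$.
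\end{proof}

\subsection{Comparison to previous results and examples}

The range for $p>p_0$ was first $\alpha<1-\nu(1/p_0-1/p)$ \cite{BCF}. That paper does not rely on \eqref{carre}, and it goes further under extra regularity assumptions; we do not recover those results. The range $\alpha<p_0/p$ is due to \cite{BF}, whose proof is the only earlier one that we know of.

That proof splits $fg$ into two paraproducts and a resonant term. It uses vertical and conical square function estimates, a Carleson measure estimate, change of angle in tent spaces, bounds on imaginary powers of $L$, and Stein's complex interpolation. It also treats $p<2$, $2\le p<p_0$ and $p>p_0$ differently. None of this is needed here.

We bound $L^{\alpha/2}(fg)-gL^{\alpha/2}f-fL^{\alpha/2}g$ pointwise by a product $S(f)S(g)$. The main point is to estimate $S(f)$ through an auxiliary exponent $q$ strictly between $\max(2,p)$ and $2p$. Since $f$ is bounded and $q<2p$, H\"older's inequality reduces the matter to $L^q$ norms at fixed times. Since $q>2$, the gradient can be removed from these norms. Since $q>p$, what remains is controlled by the maximal function, and no orthogonality is needed.

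The ingredients have the following origins.
\begin{itemize}
\item The three-term commutator is that of Kenig, Ponce and Vega \cite{KPV}. The closest argument to ours is D'Ancona's \cite{DA} in $\R^n$. He bounds the commutator pointwise by Cauchy--Schwarz for $0<\alpha<2$, and then uses $g^*_\lambda$-functions. Caselli and Gennaioli \cite{CG} obtain an exact Duhamel formula for it on manifolds, using the Caffarelli--Silvestre extension. We use instead the classical interpolation $s\mapsto H_{t-s}(H_sf\cdot H_sg)$ of Bakry--\'Emery theory \cite{BGL}.
\item Lemmas \ref{lem:holder} and \ref{lem:hedberg} use Hedberg's device \cite{He} of cutting an integral at a scale that depends on the point. They are semigroup versions of the Gagliardo--Nirenberg arguments of Brezis and Mironescu \cite{BM}, based on a lemma of Oru, and of Maz'ya and Shaposhnikova \cite{MS}.
\item Two ideas are kept from \cite{BF}: \eqref{DG} bounds local averages of $t(\Gamma H_tf)^2$ for bounded $f$, and $p_0/p$ comes from interpolating between $L^{p_0}$ and $L^\infty$. Here they are applied to a single operator at fixed times (Lemma \ref{lem:grad}).
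\end{itemize}

The examples of \cite{BF} remain available. For instance, let $L=-\operatorname{div}(A\nabla)$ on $\R^n$, with $A$ real, symmetric, bounded, measurable and uniformly elliptic. Taking $p_0=2$ gives $A(p,\alpha)$ whenever $p>1$ and $\alpha p<2$. For $p<2$ this includes orders $\alpha\ge1$.

\section{Technical preliminaries}

Fix $p_0,p,\alpha$ as in Theorem \ref{thm:main}, and set $a:=\alpha/2\in(0,1)$. Choose $q$ and $p_1$ with
\begin{equation}\label{q}
\max(2,p,\alpha p)<q<2p,\qquad p_1:=\min(p_0,q).
\end{equation}
This is possible because $p>1$ and $\alpha<2$; for $\alpha\le1$ one can take $q=p+1$. Note that $\alpha p<p_1$.

We first list the classical facts that we use.

\smallskip
\noindent\emph{Maximal function.} Let $\M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^p$ \cite{CW}, and put
\[
K_tw(x):=\frac1{V(x,\sqrt t)}\int_M e^{-d(x,y)^2/(C_0t)}\,w(y)\,d\mu(y).
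\]
Then $|H_tw|\lesssim K_t|w|$ by \eqref{UE}. Summing over dyadic annuli with \eqref{VD} shows, for any value of $C_0$, that $K_t|w|\lesssim\M w$ and that $K_t$ is bounded on $L^m$ for $1\le m\le\infty$, uniformly in $t$. In particular $H_t$ is uniformly bounded on these spaces. By interpolation with $L^2$, it is strongly continuous on $L^p$.

\smallskip
\noindent\emph{Marcinkiewicz's theorem} \cite[Theorem 1.3.2]{Gr}. If a sublinear operator has norm at most $A_0$ on $L^{m_0}$ and $A_1$ on $L^{m_1}$, with $m_0<m_1\le\infty$, then its norm on $L^m$ is $\lesssim A_0^{1-\theta}A_1^\theta$, where $\frac1m=\frac{1-\theta}{m_0}+\frac\theta{m_1}$ and $0<\theta<1$. We apply this to functions in $L^2\cap L^\infty$, a class that is stable under truncation. For example, $(G_2)$ and $(G_{p_0})$ give $(G_{p_1})$.

\smallskip
\noindent\emph{Fractional powers} (\cite{BBW}, \cite[Chapter 3]{Ha}). Write $\Delta_t:=I-H_t$. There are constants $c_a,c_a'>0$ such that, for $w\in\D$,
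\begin{align}
L^aw&=c_a\int_0^\infty t^{-a}\Delta_tw\dt,\label{frac1}\\
\Delta_tw&=c_a'\int_0^\infty\big(s^{a-1}-(s-t)^{a-1}\mathbf 1_{s>t}\big)\,H_sL^aw\,ds.\label{frac2}
\end{align}
Both integrals converge absolutely in $L^2$. To obtain \eqref{frac2}, apply $I-e^{-\varepsilon t}H_t$ to the standard formula $w=c_a'\int_0^\infty s^{a-1}e^{-\varepsilon s}H_s(L+\varepsilon)^aw\,ds$ and let $\varepsilon\to0$.

\begin{definition}
For a jointly measurable family $\phi=(\phi_t)_{t>0}$ of functions on $M$, let
\[
[\phi]:=\Big(\int_0^\infty t^{-ap}\,\|\phi_t\|_q^q\dt\Big)^{1/q}.
\]
For $r,s>0$ and $w\in L^2$, let
\[
T_{r,s}w:=\Big(K_r\big((\Gamma H_sw)^2\big)\Big)^{1/2}.
\]
\end{definition}

Replacing $\phi_t$ by $\phi_{\lambda t}$ multiplies $[\phi]$ by $\lambda^{\alpha p/(2q)}$. By Minkowski's inequality, $T_{r,s}w$ is a subadditive function of $H_sw$.

\begin{lemma}\label{lem:holder}
If $|\phi_t|\lesssim1$ for all $t>0$, then
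\[
\Big\|\int_0^\infty t^{-a}|\phi_t|^2\dt\Big\|_p\lesssim[\phi]^{q/p}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $J(x):=\int_0^\infty t^{-ap}|\phi_t(x)|^q\dt$. Use H\"older's inequality with exponent $q/2$ on $(0,\tau)$, and the bound $|\phi_t|\lesssim 1$ on $(\tau,\infty)$. Since $2<q<2p$, this gives
\[
\int_0^\infty t^{-a}|\phi_t(x)|^2\dt\lesssim J(x)^{2/q}\,\tau^{a(2p/q-1)}+\tau^{-a}.
\]
We may assume $0<J(x)<\infty$. With $\tau^{-a}=J(x)^{1/p}$, both terms equal $J(x)^{1/p}$. Finally, $\int_MJ\,d\mu=[\phi]^q$.
\end{proof}

\begin{lemma}\label{lem:hedberg}
Let $f\in E\cap\D$ with $\|f\|_\infty\le1$. The family $\Delta f=(\Delta_tf)_{t>0}$ satisfies $|\Delta_tf|\lesssim1$ and $[\Delta f]^{q/p}\lesssim\|f\|_{p,\alpha}$.
\end{lemma}

\begin{proof}
Let $F=L^af$. The scalar kernel in \eqref{frac2} has $L^1(ds)$ norm $2t^a/a$, and $|H_sF|\lesssim\M F$. As $H_t$ is also bounded on $L^\infty$, we have $|\Delta_tf|\lesssim\min(1,t^a\M F)$. Rescaling $t$ at each point,
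\[
\int_0^\infty t^{-ap}|\Delta_tf|^q\dt\lesssim(\M F)^p\int_0^\infty t^{-ap}\min(1,t^a)^q\dt.
\]
The last integral is finite because $q>p$. Integrating over $M$ gives $[\Delta f]^q\lesssim\|\M F\|_p^p\lesssim\|F\|_p^p$.
\end{proof}

\begin{lemma}\label{lem:grad}
For $0<t\le\min(r,s)$ and $w\in L^2\cap L^\infty$,
\[
\|\sqrt t\,T_{r,s}w\|_\infty\lesssim\|w\|_\infty,\qquad
\|\sqrt t\,T_{r,s}w\|_q\lesssim(t/s)^{p_1/(2q)}\|w\|_q.
\]
\end{lemma}

\begin{proof}
For the first bound let $\|w\|_\infty\le1$. Cover $M$ by the balls $B_i=B(z_i,\sqrt t)$, where $(z_i)$ is a maximal $\sqrt t$-separated set. By \eqref{VD} they have bounded overlap. Moreover, given $i$ and $n\ge1$, there are $O(n^\nu)$ indices $j$ with $d(z_i,z_j)\le n\sqrt t$, and each has $|B_j|\lesssim n^\nu|B_i|$.

Write $H_sw=H_tv$, where $v=H_{s-t}w\in L^2$ and $|v|\lesssim1$. Cut $v$ into pieces with disjoint supports, the $j$-th one supported in $B_j$. Since $\Gamma H_t$ is subadditive and bounded on $L^2$, \eqref{DG} gives
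\[
\|\sqrt t\,\Gamma H_sw\|_{L^2(B_i)}\lesssim\sum_je^{-c\,d(B_i,B_j)^2/t}|B_j|^{1/2}\lesssim|B_i|^{1/2}.
\]
As $t\le r$, we have $d(x,y')^2\le2d(x,y)^2+8r$ for $y,y'\in B_i$. Therefore
\begin{align*}
t\,\big(T_{r,s}w(x)\big)^2&\lesssim\frac1{V(x,\sqrt r)}\sum_i|B_i|\sup_{y\in B_i}e^{-d(x,y)^2/(C_0r)}\\
&\lesssim\frac1{V(x,\sqrt r)}\int_Me^{-d(x,y')^2/(2C_0r)}\,d\mu(y')\lesssim1.
\end{align*}

Next, $K_r$ is bounded on $L^{p_1/2}$ because $p_1\ge2$. So $(G_{p_1})$ gives
\[
\|\sqrt t\,T_{r,s}w\|_{p_1}\lesssim\|\sqrt t\,\Gamma H_sw\|_{p_1}\lesssim(t/s)^{1/2}\|w\|_{p_1}.
\]
This is the second bound if $p_1=q$. If $p_1<q$, interpolate between it and the first bound by Marcinkiewicz's theorem.
\end{proof}

\section{Main result}

We begin with the only step that uses the carr\'e du champ identity.

\begin{lemma}[Product decomposition]\label{lem:dec}
For $f,g\in\D\cap L^\infty$ and $t>0$, we have $\Delta_t(fg)=g\,\Delta_tf+f\,\Delta_tg-R_t$, where
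\begin{equation}\label{Rt}
|R_t|\lesssim|\Delta_tf|\,|\Delta_tg|+\int_0^tT_{t-s,s}f\cdot T_{t-s,s}g\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_s=H_sf$, $v_s=H_sg$ and $\Phi(s)=H_{t-s}(u_sv_s)$. Expanding the products shows that the identity holds with
\[
R_t=\Delta_tf\cdot\Delta_tg+\Phi(0)-\Phi(t).
\]
The maps $s\mapsto u_s,v_s$ are $C^1$ in $L^2$ and bounded in $L^\infty$, so their product is $C^1$ in $L^2$. Hence $\Phi$ is continuous on $[0,t]$ and $C^1$ on $(0,t)$ with values in $L^2$, and
\[
\Phi'(s)=LH_{t-s}(u_sv_s)-H_{t-s}(v_s\,Lu_s+u_s\,Lv_s).
\]
Since $u_s,v_s\in\D\cap L^\infty$, we may apply \eqref{carre}. Together with \eqref{UE}, \eqref{CS} and the Cauchy--Schwarz inequality, it gives
\[
|\Phi'(s)|\lesssim K_{t-s}(\Gamma u_s\cdot\Gamma v_s)\le T_{t-s,s}f\cdot T_{t-s,s}g.
\]
Integrating in $s$ proves \eqref{Rt}.
\end{proof}

In view of \eqref{Rt}, define $S(f)\ge0$ by
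\[
S(f)^2:=\int_0^\infty t^{-a}\Big(|\Delta_tf|^2+\int_0^t(T_{t-s,s}f)^2\,ds\Big)\dt.
\]
The next proposition handles the gradient term. It is where the condition $\alpha p<p_0$ enters.

\begin{proposition}\label{prop:key}
Let $f\in E\cap\D$ with $\|f\|_\infty\le1$. Uniformly in $\kappa,\lambda\ge1$,
\[
\Big\|\int_0^\infty t^{1-a}\,(T_{\kappa t,\lambda t}f)^2\dt\Big\|_p\lesssim\|f\|_{p,\alpha}.
\]
\end{proposition}

\begin{proof}
Let $\phi_t=\sqrt t\,T_{\kappa t,\lambda t}f$. By Lemma \ref{lem:grad}, $\phi_t\lesssim1$. By Lemmas \ref{lem:holder} and \ref{lem:hedberg}, it is then enough to show that $[\phi]\lesssim[\Delta f]$.

Put $\lambda_k=2^k\lambda$. Since $H_s-H_{2s}=H_s\Delta_s$, we have
\[
H_{\lambda t}f=\sum_{k=0}^{n-1}H_{\lambda_kt}\,\Delta_{\lambda_kt}f+H_{\lambda_nt}f.
\]
Subadditivity and Lemma \ref{lem:grad} give
\[
\|\phi_t\|_q\lesssim\sum_{k=0}^{n-1}\lambda_k^{-p_1/(2q)}\|\Delta_{\lambda_kt}f\|_q+\lambda_n^{-p_1/(2q)}\|f\|_q.
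\]
The last term tends to $0$ as $n\to\infty$, because $f\in L^2\cap L^\infty\subset L^q$. By Minkowski's inequality and the scaling of $[\,\cdot\,]$,
\[
[\phi]\lesssim\sum_{k\ge0}\lambda_k^{(\alpha p-p_1)/(2q)}\,[\Delta f]\lesssim[\Delta f],
\]
since $\alpha p<p_1$ and $\lambda_k\ge2^k$.
\end{proof}

\begin{coro}\label{cor:S}
For $f\in E\cap\D$, we have $\|S(f)^2\|_p\lesssim\|f\|_\infty\|f\|_{p,\alpha}$.
\end{coro}

\begin{proof}
By homogeneity, let $\|f\|_\infty=1$. The term with $|\Delta_tf|^2$ is bounded by Lemmas \ref{lem:holder} and \ref{lem:hedberg}. In the other term, substitute $s=\theta t$, and then replace $t$ by $t/\eta$, where $\eta=\min(\theta,1-\theta)$. The term becomes
\[
\int_0^1\eta^{a-1}\int_0^\infty t^{1-a}\,(T_{\kappa t,\lambda t}f)^2\dt\,d\theta,
\qquad\kappa=\frac{1-\theta}\eta\ge1,\quad\lambda=\frac\theta\eta\ge1.
\]
As $\int_0^1\eta^{a-1}\,d\theta<\infty$, Minkowski's inequality and Proposition \ref{prop:key} finish the proof.
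\end{proof}

It remains to integrate the product decomposition in $t$.

\begin{proposition}\label{prop:final}
If $f,g\in E$, then $fg\in E$ and $L^a(fg)=g\,L^af+f\,L^ag-R$, where
\begin{equation}\label{R}
\|R\|_p\lesssim\big(\|f\|_\infty\|f\|_{p,\alpha}\,\|g\|_\infty\|g\|_{p,\alpha}\big)^{1/2}.
\end{equation}
In particular, \eqref{leibniz} holds.
\end{proposition}

\begin{proof}
Suppose first that $f,g\in E\cap\D$. By \eqref{Rt} and the Cauchy--Schwarz inequality,
\[
\int_0^\infty t^{-a}|R_t|\dt\lesssim S(f)\,S(g).
\]
By H\"older's inequality and Corollary \ref{cor:S}, $R:=c_a\int_0^\infty t^{-a}R_t\dt$ is therefore defined almost everywhere and satisfies \eqref{R}. For $\tau>0$, apply \eqref{frac1} to $H_\tau(fg)\in\D$ and use Lemma \ref{lem:dec}:
\begin{align}
L^aH_\tau(fg)&=c_a\int_0^\infty t^{-a}H_\tau\big(g\,\Delta_tf+f\,\Delta_tg-R_t\big)\dt\notag\\
&=H_\tau\big(g\,L^af+f\,L^ag-R\big).\label{weak}
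\end{align}
Here the first two terms are computed with \eqref{frac1} in $L^2$. The third is computed with Fubini's theorem, since $K_\tau(S(f)S(g))\in L^p$. This proves the claim for such $f,g$.

For general $f,g\in E$, let $f_n=H_{1/n}f$ and $g_n=H_{1/n}g$. These functions belong to $E\cap\D$, with $\|f_n\|_\infty\lesssim\|f\|_\infty$, $\|f_n\|_{p,\alpha}\lesssim\|f\|_{p,\alpha}$, and likewise for $g_n$. Moreover $f_n\to f$ in $L^2$ and $L^af_n=H_{1/n}L^af\to L^af$ in $L^p$, and likewise for $g_n$. Hence
\[
f_ng_n\to fg\ \text{ in }L^2,\qquad g_nL^af_n+f_nL^ag_n\to g\,L^af+f\,L^ag\ \text{ in }L^p.
\]
The remainders attached to $(f_n,g_n)$ are bounded in $L^p$ by the right side of \eqref{R}. So a subsequence converges weakly to some $R$ satisfying \eqref{R}. As $L^aH_\tau$ is bounded on $L^2$ and $H_\tau$ is bounded on $L^p$, the identity \eqref{weak} passes to the limit.

Finally, the right side of \eqref{R} is at most $\|f\|_{p,\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{p,\alpha}$, which gives \eqref{leibniz}.
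\end{proof}

\begin{thebibliography}{99}

\bibitem{BBR} N. Badr, F. Bernicot and E. Russ, \emph{Algebra properties for Sobolev spaces -- applications to semilinear PDEs on manifolds}, J. Anal. Math. 118 (2012), 509--544.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BBW} H. Berens, P. L. Butzer and U. Westphal, \emph{Representation of fractional powers of infinitesimal generators of semigroups}, Bull. Amer. Math. Soc. 74 (1968), 191--196.

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, J. \'Ec. polytech. Math. 3 (2016), 99--161.

\bibitem{BF} F. Bernicot and D. Frey, \emph{Sobolev algebras through a ``carr\'e du champ'' identity}, arXiv:1612.00280.

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. 1 (2001), 387--404.

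\bibitem{CG} M. Caselli and L. Gennaioli, \emph{A new Duhamel-type principle with applications to geometric (in)equalities}, arXiv:2603.29823.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CRT} T. Coulhon, E. Russ and V. Tardivel-Nachef, \emph{Sobolev algebras on Lie groups and Riemannian manifolds}, Amer. J. Math. 123 (2001), 283--342.

\bibitem{DA} P. D'Ancona, \emph{A short proof of commutator estimates}, arXiv:1709.01294.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{Ha} M. Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

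\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{An elementary proof of the Brezis and Mironescu theorem on the composition operator in fractional Sobolev spaces}, J. Evol. Equ. 2 (2002), 113--125.

\bibitem{St} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967), 1031--1060.

\end{thebibliography}

\end{document}
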